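# Algebraic Shortcuts and the Hardness of Optimizing Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overlap gap property defeats algorithms that are stable under small changes of their input. It is silent about Gaussian elimination and other finite-field computations, which are as unstable as possible. We show that such computations do not help to optimize the Ising $p$-spin model on $N$ spins. An algorithm with unlimited computing power, which interleaves a bounded number of slightly noisy gradient evaluations with $o(N^p)$ adaptive parity checks of the couplings, cannot exceed the message passing threshold $\mathsf{ALG}$. The budget is optimal, since $O(N^p)$ parity checks suffice to find near ground states. We prove the same bound for polynomial queries of total degree $o(N^{(p+1)/2}/\sqrt{\log N})$, and extend the overlap gap barrier to algorithms that are stable only after the answers to such queries are fixed. Finally, polynomial-size circuits with modular gates need depth $(\frac{p-1}{2}+o(1))\log N/\log\log N$ to reach any positive energy density, and this constant is sharp.

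## 1. Introduction

We do not know how to prove that a natural random optimization problem is hard for all efficient algorithms. The evidence we have comes from ruling out large families of them. For spin glasses the main tool is the overlap gap property (OGP), reviewed by Gamarnik, Moore and Zdeborová [1]. The central statement of that review is that stable algorithms cannot pass the energy at which an overlap gap appears. Huang and Sellke [2] lowered this barrier, for Lipschitz algorithms and even $p$, to the energy $\mathsf{ALG}$ associated with approximate message passing (AMP) [3]. Later work has treated polynomials of higher degree [4] and other models [5, 6]. All of these arguments rely on stability.

There is a familiar reason to worry about this assumption. Random XORSAT has a glassy landscape, and yet Gaussian elimination solves it. The review [1] argues informally that shortcuts of this kind are too fragile to matter in noisy problems. The OGP cannot confirm this, because a parity check changes its value when a single input bit is flipped. It also leaves open whether algebra becomes useful in combination with message passing.

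In this paper we prove that, within explicit budgets, it does not. Algebraic information about the couplings may contain many more than the $N$ bits needed to describe a ground state. We show that it is nevertheless nearly independent of the energy landscape at the scale that matters.

Section 2 defines the model and the algorithms. Section 3 states our main result, the barrier at $\mathsf{ALG}$, and proves it for linear queries. Section 4 treats polynomial queries by means of a transport inequality. Section 5 extends the OGP barrier of [1] to a class of unstable algorithms. Section 6 determines the circuit depth needed to reach positive energy. This settles, in a stronger form, the problem posed in [1] of lowering the known circuit bound to the energy of AMP.

## 2. The model and the algorithms: Definitions

### 2.1 The $p$-spin model and its algorithmic threshold

Fix $p\ge2$ and let $B_N=\{\pm1\}^N$. Except in Section 6, the couplings $J_I$, $I\in[N]^p$, are independent standard Gaussians, with joint law $\mathbb G$. We wish to maximize
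$$H_J(z)=N^{-(p-1)/2}\langle J,z^{\otimes p}\rangle,\qquad z\in B_N .$$
Up to a constant factor and a uniform $o(N)$ error, this is the model of [1].

We measure changes of the couplings in the norm
$$\|E\|=N^{-(p+1)/2}\max_{z^1,\dots,z^p\in B_N}\langle E,z^1\otimes\cdots\otimes z^p\rangle\;\le\;N^{-(p+1)/2}\sum_I|E_I| .\tag{1}$$
By multilinearity, for all $y\in[-1,1]^N$,
$$|H_E(y)|\le N\|E\|,\qquad \|\nabla H_E(y)\|_1\le pN\|E\| .\tag{2}$$
Let $J_U$ denote $J$ with the entries outside $U$ set to zero. For fixed $U$, a union bound gives
$$\mathbb P(\|J_U\|>t)\le 2^{pN}\exp\big(-t^2N^{p+1}/(2|U|)\big).\tag{3}$$
In particular $\|J\|\le\sqrt{2p}$ with high probability (w.h.p.).

Let $\xi(t)=t^p$, and let $\gamma\ge0$ be a step function on $[0,1)$, not necessarily monotone. Set $\Phi(1,z)=|z|$. On each interval $[s,t)$ where $\gamma$ is constant, set
$$\Phi(s,z)=\frac1\gamma\log\mathbb E\,e^{\gamma\Phi(t,z+\sqrt v Z)},\qquad v=\xi'(t)-\xi'(s),\quad Z\sim\mathcal N(0,1),\tag{4}$$
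interpreted as $\mathbb E\,\Phi(t,z+\sqrt vZ)$ when $\gamma=0$. The function $\Phi$ is 1-Lipschitz in $z$. Define
$$\mathsf P(\gamma)=\Phi(0,0)-\frac12\int_0^1t\,\xi''(t)\gamma(t)\,dt,\qquad \mathsf{ALG}=\inf_\gamma\mathsf P(\gamma).$$
This is the extended Parisi value of El Alaoui, Montanari and Sellke [3], whose functional is the continuous extension of $\mathsf P$ from step functions. They show that incremental AMP approaches $\mathsf{ALG}$ when the infimum is attained in their function space. For even $p\ge4$, AMP falls short of the ground state [7].

### 2.2 Algebraic queries and gradient queries

Fix a prime $q$. Applying the Gaussian distribution function to $J_I$ gives a uniform number in $[0,1]$. We call its first $r$ digits in base $q$ the *digits* of $J_I$, where $r=r(N)$ is arbitrary. The digits are independent and uniform in $\mathbb F_q$. When $q=2$, the first digit is the sign of $J_I$.

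An algorithm learns about $J$ through two kinds of queries.

* An *algebraic query* is a polynomial over $\mathbb F_q$ in the digits of all the couplings, and the answer is its exact value. A query of degree one is called *linear*. It may involve every coupling.
* A *gradient query* is a point $y\in[-1,1]^N$. The answer is $\nabla H_J(y)$, whose coordinates are typically of order one, plus independent noise of density $e^{-|u|/\sigma}/(2\sigma)$ in each coordinate. The constant $\sigma>0$ may be arbitrarily small.

The two kinds may be interleaved in any order. Each query, and the output $x\in B_N$, is an arbitrary measurable function of the previous answers and a random seed. We assume no stability and no bound on running time. The *total degree* is the sum of the degrees of the algebraic queries. Budgets must be respected for every sequence of answers.

For example, solving a linear system over $\mathbb F_2$ whose right-hand side consists of signs of couplings costs at most one linear query per equation. The equations may be chosen after running AMP, and the solution may be fed back into AMP.

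## 3. Combining gradients with algebra: the barrier at $\mathsf{ALG}$

Our main result is the following.

**Theorem 1.** *Fix $p\ge2$, a prime $q$, an integer $k$, and $\sigma,\varepsilon>0$. Suppose an algorithm makes at most $k$ gradient queries, together with either*

*(a) $o(N^p)$ linear queries, or*

*(b) algebraic queries of total degree $o(N^{(p+1)/2}/\sqrt{\log N})$.*

*Then its output satisfies $H_J(x)\le(\mathsf{ALG}+\varepsilon)N$ w.h.p.*

In other words, linear algebra does not move the threshold until the number of checks is comparable to the number of couplings.

The budget in (a) cannot be improved. With $rN^p$ linear queries one can read all the digits and maximize $H_{\bar J}$ by brute force, where $\bar J$ is the conditional mean of $J$. Given the digits, each entry of $J-\bar J$ is a centered Gaussian restricted to an interval. If the interval has width $w$, the entry is sub-Gaussian with variance proxy $\min(1,w^2/4)$. The average proxy tends to zero as $r\to\infty$. By a union bound over $B_N$, a constant $r$ therefore brings the energy within $\varepsilon N$ of the optimum.

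Theorem 1 covers odd as well as even $p$. Its class of algorithms does not contain every Lipschitz map, so it does not replace [2]. What it adds is algorithms whose output can change completely when one bit of the input changes.

### 3.1 What can gradients do alone?

We first need an exponential bound for algorithms that make no algebraic queries. The proof combines the Gaussian conditioning used for first-order methods [8] with the control interpretation of the Parisi formula [3, 9]. We give it in full because we cannot assume any regularity of the algorithm.

**Lemma 1.** *For all $k$ and $\varepsilon>0$ there is $c>0$ such that, for large $N$, every algorithm making $k$ exact gradient queries and no others satisfies*
$$\mathbb P\big(H_J(x)\ge(\mathsf{ALG}+\varepsilon)N\big)\le e^{-cN}.$$

*Proof.* Choose $\gamma$ with $\mathsf P(\gamma)\le\mathsf{ALG}+\varepsilon/5$. In (4), shift $Z$ by $\gamma m\sqrt v$ and apply Jensen's inequality. This gives $\Phi(s,z)\ge\mathbb E\,\Phi(t,z+\gamma vm+\sqrt vZ)-\gamma vm^2/2$ for every real $m$. Composing over the steps of $\gamma$, we find for all $s\le t$ that
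$$\mathbb E\,\Phi\big(t,\,z+\kappa m+\sqrt{\xi'(t)-\xi'(s)}\,Z\big)-\tfrac12\kappa m^2\le\Phi(s,z),\qquad\kappa=\int_s^t\xi''\gamma .\tag{5}$$

*Conditioning.* Fix the seed, and treat the output as a last query, number $K=k+1$. Apply Gram–Schmidt to the queries, choosing an arbitrary new direction when a query lies in the span of earlier ones. This gives orthonormal vectors $e_1,\dots,e_K$. Let $Y_j=\operatorname{span}(e_1,\dots,e_j)$.

For $s\in[p]$ and $\alpha\in[K]^{p-1}$, let $g_{s,\alpha}\in\mathbb R^N$ be the contraction of $J$ with $e_{\alpha_1},\dots,e_{\alpha_{p-1}}$ in the slots other than $s$. At step $j$ we reveal all $g_{s,\alpha}$ with $\max\alpha\le j$. These determine $\nabla H_J$ on $Y_j$, and hence $e_{j+1}$. Revealing them amounts to revealing the projection of $J$ onto the span of the product tensors with at least $p-1$ factors in $Y_j$. The orthogonal component of $J$ remains standard Gaussian.

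Complete $e_1,\dots,e_j$ to an orthonormal basis. Basis tensors with at least two indices $\ge j$ are orthogonal to everything revealed before step $j$. Given that information, the following are therefore independent and standard Gaussian:

* the projections $g^\perp_{s,\alpha}$ of $g_{s,\alpha}$ onto $Y_j^\perp$, for $\max\alpha=j$;
* the scalars $J_\beta=\langle J,e_{\beta_1}\otimes\cdots\otimes e_{\beta_p}\rangle$, for $\beta\in[j]^p$ in which $j$ occurs at least twice.

Add to each such $g^\perp_{s,\alpha}$ an auxiliary independent standard Gaussian vector in $Y_j$, and call the sum $\tilde g_{s,\alpha}$. Let $\mathcal F_j$ contain everything generated through step $j$. Given $\mathcal F_{j-1}$, the $\tilde g_{s,\alpha}$ with $\max\alpha=j$ are independent $\mathcal N(0,I_N)$ vectors.

*A fixed direction.* For a deterministic unit vector $a\in\mathbb R^K$, write $a_\alpha=\prod_ia_{\alpha_i}$ and
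$$m_j=\sqrt N\sum_{l\le j}a_le_l,\qquad x_a=m_K,\qquad t_j=\sum_{l\le j}a_l^2,\qquad Z_j=\sum_{s}\sum_{\max\alpha=j}a_\alpha\tilde g_{s,\alpha}.$$
The vector $m_j$ is $\mathcal F_{j-1}$-measurable. Given $\mathcal F_{j-1}$, the vector $Z_j$ is $\mathcal N(0,v_jI_N)$, where $v_j=p(t_j^{p-1}-t_{j-1}^{p-1})=\xi'(t_j)-\xi'(t_{j-1})$.

Expand $H_J(x_a)=\sqrt N\sum_{\beta\in[K]^p}a_\beta J_\beta$. The terms in which the largest index occurs once add up to $\sum_{s,\alpha}a_\alpha\langle g^\perp_{s,\alpha},x_a\rangle$. The remaining terms, and the contribution of the auxiliary vectors, are $\sqrt N$ times a bounded combination of $O(1)$ standard Gaussians. Hence, except with probability $e^{-\Omega(N)}$,
$$H_J(x_a)\le\Big\langle\sum_jZ_j,\,x_a\Big\rangle+\varepsilon N/5.\tag{6}$$

Now set
$$\kappa_j=\int_{t_{j-1}}^{t_j}\xi''\gamma,\qquad X_j=\sum_{l\le j}(Z_l+\kappa_lm_l),\qquad M_j=\sum_{i=1}^N\Phi(t_j,X_{j,i})-\frac12\sum_{l\le j}\kappa_l\|m_l\|_2^2 .$$
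By (5), $M_j$ is a supermartingale. Given $\mathcal F_{j-1}$, it is a $\sqrt N$-Lipschitz function of $Z_j$, and $\sum_jv_j=p$. Gaussian concentration thus gives, except with probability $e^{-\Omega(N)}$,
$$M_K=\|X_K\|_1-\frac N2\sum_j\kappa_jt_j\le N\Phi(0,0)+\varepsilon N/5 .$$
We have $\langle m_j,x_a\rangle=Nt_j$ and $\sum_j\kappa_jt_j\ge\int_0^1t\xi''\gamma$. Since $x\in B_N$, we also have $\langle X_K,x\rangle\le\|X_K\|_1$. Therefore
$$\Big\langle\sum_jZ_j,\,x_a\Big\rangle=\langle X_K,x_a\rangle-N\sum_j\kappa_jt_j\le N\mathsf P(\gamma)+\varepsilon N/5+\|X_K\|_2\,\|x_a-x\|_2 .\tag{7}$$

*All directions.* There is a constant $C=C(p,\gamma)$ such that, except with probability $e^{-\Omega(N)}$, we have $\|X_K\|_2\le C\sqrt N$ and $H_J$ is $C\sqrt N$-Lipschitz on the ball of radius $\sqrt N$. The second fact is the standard bound on the operator norm of a Gaussian tensor. Take a union bound over an $\varepsilon/(10C)$-net of unit vectors $a$, which has constant size. As $x\in Y_K$, some $a$ in the net has $\|x_a-x\|_2\le\varepsilon\sqrt N/(10C)$. For this $a$, (6) and (7) give $H_J(x)\le(\mathsf{ALG}+4\varepsilon/5)N$. ∎

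### 3.2 Answering the algebra from a different instance

The plan is to answer the algebraic queries using an independent copy of $J$. The algorithm could then simulate them by itself, and Lemma 1 would apply.

Fix the seed, and assume there are exactly $k\ge1$ gradient queries. A transcript $T$ lists all the answers. It determines the queries and the output $x_T$. Let $V_T$ be the set of tensors consistent with its algebraic answers. If its gradient queries and answers are $y_j$ and $u_j$, put
$$L_T(J)=\prod_{j=1}^k(2\sigma)^{-N}\exp\big(-\|u_j-\nabla H_J(y_j)\|_1/\sigma\big).$$
The joint law of $(J,T)$ is $1_{V_T}(J)L_T(J)\,d\mathbb G(J)\,dT$, where $dT$ sums over algebraic answers and integrates over gradient answers. As in the Laplace mechanism of differential privacy [10], (2) gives
$$L_T(J)\le e^{kpN\|J-J'\|/\sigma}L_T(J').\tag{8}$$

**Lemma 2.** *Let $c$ be as in Lemma 1 and $\delta=\min(\varepsilon,c\sigma/(2kp))$. Suppose that for every $T$ there is a set $\mathcal G_T$ of tensors with the following property. For all measurable $F,F'\ge0$ such that $F(J)\le F'(J')$ whenever $\|J-J'\|\le\delta$,*
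$$\int_{V_T\cap\mathcal G_T}F\,d\mathbb G\le2\,\mathbb G(V_T)\int F'\,d\mathbb G .\tag{9}$$
*Then $\mathbb P\big(J\in\mathcal G_T,\ H_J(x)\ge(\mathsf{ALG}+2\varepsilon)N\big)\le2e^{-cN/2}$.*

*Proof.* By (2) and (8), we may apply (9) to
$$F(J)=L_T(J)\,1\{H_J(x_T)\ge(\mathsf{ALG}+2\varepsilon)N\},$$
$$F'(J')=e^{cN/2}L_T(J')\,1\{H_{J'}(x_T)\ge(\mathsf{ALG}+\varepsilon)N\}.$$
After integrating over $T$, the probability in question is at most $2e^{cN/2}$ times
$$\iiint1_{V_T}(\tilde J)\,L_T(J')\,1\{H_{J'}(x_T)\ge(\mathsf{ALG}+\varepsilon)N\}\,d\mathbb G(\tilde J)\,d\mathbb G(J')\,dT .$$
This is the success probability on the instance $J'$ when the algebraic queries are answered from an independent $\tilde J$. Regard $\tilde J$ and the noise as part of the seed. By Lemma 1, it is at most $e^{-cN}$. ∎

Since $\varepsilon$ is arbitrary, it remains to find sets that satisfy (9) and for which $J\in\mathcal G_T$ w.h.p.

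### 3.3 Linear queries: proof of Theorem 1(a)

The idea is to set aside a small random set of couplings. Their digits mask almost every parity check, and the checks that remain unmasked concern only a few other couplings.

Let $D=o(N^p)$ bound the number of queries, and let $\theta>0$ be a small constant chosen below. Let $R$ contain each index $I$ independently with probability $\theta$, independently of the run. The linear queries in $T$ form a matrix with at most $D$ rows and one column per digit. Call $I$ *essential* if one of its columns lies outside the span of the columns belonging to $R\setminus\{I\}$. Let $Q$ be the set of essential indices outside $R$, and put $U=R\cup Q$.

*The set $Q$ is small.* At most $D$ indices in $R$ are essential, because choosing a witnessing column from each gives linearly independent vectors. Whether $I$ is essential does not depend on whether $I\in R$. Hence $\mathbb E|Q|\le D/\theta$. This is the sampling argument of Clarkson and Karger [11]. It follows that w.h.p.
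$$|Q|\le\theta N^p,\qquad|R|\le2\theta N^p.$$

*The couplings outside $U$ are untouched.* Fix $T$ and $R$. Every column belonging to an index outside $U$ is in the span of the columns of $R$. So the number of assignments to the digits in $R$ that solve the linear system does not depend on the digits outside $U$. Since the digits are uniform, we obtain the following fact.

(∗) *Conditionally on $J\in V_T$ and on $J_Q$, the entries outside $U$ are independent standard Gaussians.*

Let $\mathcal G_T=\{J:\|J_U\|\le\delta/2\}$ if $|U|\le3\theta N^p$, and $\mathcal G_T=\emptyset$ otherwise. To verify (9) in the first case, draw $J$ from $\mathbb G(\cdot\,|V_T)$ and form $J'$ by resampling the entries in $U$. By (∗), $J'$ has law $\mathbb G$. For small $\theta$, (3) shows that $\|J'_U\|\le\delta/2$ with probability at least $1/2$. On this event, $J\in\mathcal G_T$ implies $\|J-J'\|\le\delta$. Hence
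$$F(J)1_{\mathcal G_T}(J)\le2\,\mathbb E[F'(J')\,|\,J],$$
and (9) follows. Thus Lemma 2 applies for each $R$.

*The couplings inside $U$ contribute little.* Since $R$ is independent of $J$, (3) gives $\|J_R\|\le\delta/4$ w.h.p. for small $\theta$. The set $Q$ is chosen adaptively and needs more care.

Consider first a reference experiment in which the gradient answers are pure noise. Condition on this noise and on $R$. Let $Q_t$ be the set $Q$ computed from the first $t$ linear queries. These sets increase with $t$, and $Q_t$ is determined by the first $t-1$ answers. Apply (∗) to those answers. Given them and $J_{Q_{t-1}}$, the entries in $Q_t\setminus Q_{t-1}$ are independent standard Gaussians. For any fixed sign tensor $z$ and real $\lambda$, the process
$$\exp\big(\lambda\langle J_{Q_t},z\rangle-\lambda^2|Q_t|/2\big)$$
is therefore a martingale. Markov's inequality and a union bound over $z=z^1\otimes\cdots\otimes z^p$ give
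$$\mathbb P_{\rm ref}\big(|Q|\le\theta N^p,\ \|J_Q\|>\delta/4\big)\le2^{pN}e^{-\delta^2N/(32\theta)} .$$

The true experiment has density $L_T(J)/L_T(0)$ with respect to the reference one. By (8), this is at most $\exp(kp\sqrt{2p}\,N/\sigma)$ on the event $\|J\|\le\sqrt{2p}$, which holds w.h.p. Choosing $\theta$ small enough, we get $\|J_Q\|\le\delta/4$ w.h.p. in the true experiment too. Hence $J\in\mathcal G_T$ w.h.p. ∎

The closest earlier results on adaptive parity checks bound the Fourier coefficients of parity decision trees [12], or simulate them by ordinary decision trees in lifting theorems [13]. Here we need to control all $2^N$ energies at once, while the algorithm also receives real-valued information.

## 4. What does a low-degree polynomial know?

### 4.1 A transport inequality

For polynomial queries we use a different principle. Conditioning on an algebraic event of degree $D$ does no more than corrupting $D$ coordinates.

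**Theorem 2.** *Let $\mu$ be a product probability measure on a product of $n$ finite sets. Let $P$ take values in any field, and suppose it is a sum of functions that each depend on at most $D$ coordinates. If $V=\{P\ne0\}$ has positive measure, then $\mu(\cdot\,|V)$ and $\mu$ can be coupled so that the two samples always differ in at most $D$ coordinates.*

The monomial $x_1\cdots x_D$ on $\{0,1\}^n$ shows that the bound is exact.

*Proof.* Delete letters of mass zero. By compactness of the set of couplings, we may assume that all masses are rational. Splitting letters into copies of equal mass, we may assume that $\mu$ is uniform on $\Omega^n$ with $|\Omega|=m$. After enlarging the field, we identify $\Omega$ with a subset of it.

By the weighted form of Hall's theorem, it suffices to show that
$$\frac{|A|}{|V|}+\frac{|B|}{m^n}\le1\tag{10}$$
whenever $A\subseteq V$ and $B\subseteq\Omega^n$ are nonempty and at Hamming distance $d(A,B)>D$.

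For any $A\subseteq\Omega^n$, we define a set of exponents $S(A)\subseteq\{0,\dots,m-1\}^n$ recursively. For $n=0$, put $S(A)=A$. Otherwise, let $A_j\subseteq\Omega^{n-1}$ consist of the points with more than $j$ extensions in $A$, and put
$$S(A)=\{(a,j):a\in S(A_j)\}.$$
By induction, $|S(A)|=|A|$, the map $S$ preserves inclusion, and $S(A)$ is closed under decreasing a coordinate. Two more properties follow by induction on $n$, both being trivial for $n=0$.

(i) *The monomials $x^a$, $a\in S(A)$, are linearly independent as functions on $A$.* Suppose a nontrivial combination $\sum_jf_j(x_1,\dots,x_{n-1})x_n^j$ vanishes on $A$. Let $j$ be the largest index for which $f_j$ has a nonzero coefficient. Above each point of $A_j$ we have a polynomial in $x_n$ of degree at most $j$ with more than $j$ roots. So $f_j$ vanishes on $A_j$, contrary to the induction hypothesis.

(ii) *If $a\in S(A)$ and $b\in S(B)$, then $a_i+b_i\le m-2$ for at least $d(A,B)$ coordinates $i$.* Write $j=a_n$ and $l=b_n$. If $j+l\le m-2$, the last coordinate counts, and $d(A_j,B_l)\ge d(A,B)-1$. Otherwise, any point of $A_j$ and any point of $B_l$ have together more than $m$ extensions. They can thus be extended by a common letter, so $d(A_j,B_l)\ge d(A,B)$.

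For $u\in\Omega$ let $w(u)=\prod_{u'\ne u}(u-u')^{-1}$. Lagrange interpolation gives $\sum_uw(u)u^j=0$ for $0\le j\le m-2$. On functions on $V$, consider the bilinear form
$$(f,g)=\sum_{x\in\Omega^n}P(x)f(x)g(x)\prod_iw(x_i).$$
It is diagonal with nonzero entries, and so nondegenerate.

Let $A,B$ be as in (10), with $a\in S(A)$ and $b\in S(B)$. By (ii), each summand of $P$ fails to depend on some coordinate $i$ with $a_i+b_i\le m-2$. Summing over this coordinate first shows that $(x^a,x^b)=0$.

Thus the span of $\{x^a:a\in S(A)\}$ is orthogonal to the span of $\{x^b:b\in S(B)\cap S(V)\}$. By (i), their dimensions on $V$ are $|A|$ and $|S(B)\cap S(V)|$, and these add up to at most $|V|$. Harris's inequality for decreasing sets [14] gives $|S(B)\cap S(V)|\ge|B||V|/m^n$. This proves (10). ∎

Theorem 2 also applies to independent real entries when $P$ depends only on their digits. We first couple the digit strings. We then sample each entry given its digits, using the same value in both copies wherever the strings agree.

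The ingredients of the proof are classical. Dimension counting of this kind goes back to Smolensky [15]. Monomial bases obtained by shifting are discussed by Moran and Rashtchian [16], and Nie and Wang [17] applied a correlation inequality to such bases. The closest results we know are the bound $4d$ on the first Fourier level of a degree-$d$ polynomial over $\mathbb F_2$ [18], and the recent exponential correlation bounds of [19]. What we need from Theorem 2 is that its bound does not deteriorate when $V$ is exponentially small.

### 4.2 Polynomial queries: proof of Theorem 1(b)

Let $D$ bound the total degree. If the queries in $T$ are $f_t$, with answers $\tau_t$, then $V_T$ is the set where
$$\prod_t\big(1-(f_t-\tau_t)^{q-1}\big)\ne0 .$$
Each monomial of this polynomial involves at most $(q-1)D$ couplings.

For every $T$, let $\mathcal G_T=\mathcal G=\{J:\max_I|J_I|\le2\sqrt{p\log N}\}$. This event holds w.h.p., and $\mathbb G(\cdot\,|\mathcal G)$ is a product measure. If $V_T\cap\mathcal G$ is a null set, (9) is trivial. Otherwise Theorem 2 couples $J\sim\mathbb G(\cdot\,|V_T\cap\mathcal G)$ with $J'\sim\mathbb G(\cdot\,|\mathcal G)$ so that, by (1),
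$$\|J-J'\|\le4(q-1)D\sqrt{p\log N}\,N^{-(p+1)/2}\le\delta$$
for large $N$. Therefore
$$\int_{V_T\cap\mathcal G}F\,d\mathbb G\le\mathbb G(V_T)\,\mathbb E[F'\,|\,\mathcal G]\le2\,\mathbb G(V_T)\int F'\,d\mathbb G .$$
This is (9), and Lemma 2 completes the proof. ∎

## 5. The OGP as a barrier to unstable algorithms

We now return to algorithms that see all of $J$. We use the following ensemble OGP, which is Theorem 2 of [1] and is proved in [7], building on [20].

*Let $p\ge4$ be even, and let $J(t)=\sqrt{1-t}\,J+\sqrt t\,\tilde J$ with $\tilde J$ an independent copy of $J$. There are $\eta_{\rm OGP}$, strictly below the limiting ground state value, and $0<\nu_1<\nu_2<1$ such that the following holds w.h.p. For all $t_1,t_2\in[0,1]$ and all $z_1,z_2\in B_N$ with $H_{J(t_j)}(z_j)\ge\eta_{\rm OGP}N$, the overlap $|\langle z_1,z_2\rangle|/N$ lies outside $(\nu_1,\nu_2)$. If $t_1=0$ and $t_2=1$, it is at most $\nu_1$.*

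Let $\tau(J)$ be the list of answers to a deterministic adaptive sequence of algebraic queries. Given $\rho\in(0,1)$, let $W=\sqrt\rho\,J+\sqrt{1-\rho}\,Z$, where $Z$ is an independent Gaussian tensor. Let $J^\rho$ be a fresh sample from the law of $J$ given $W$ and $\tau(J)$. Thus $J^\rho$ is a noisy copy of $J$ that gives the same algebraic answers.

We call an algorithm $\mathcal A:\mathbb R^{N^p}\to B_N$ *stable relative to $\tau$* if for every $\delta>0$ there is $\rho\in(0,1)$ such that
$$\limsup_{N\to\infty}\mathbb P\big(\|\mathcal A(J)-\mathcal A(J^\rho)\|_2^2>\delta N\big)\le\delta .$$
With no queries, this is ordinary noise stability. At the other extreme, every function of $\tau(J)$ is stable relative to $\tau$, however sensitive it is to $J$.

**Theorem 3.** *Let $p\ge4$ be even, and let $\tau$ have total degree $D=o(N^{(p+1)/2}/\sqrt{\log N})$. If $\mathcal A$ is stable relative to $\tau$, then for every $\varepsilon>0$ we have $H_J(\mathcal A(J))\le(\eta_{\rm OGP}+\varepsilon)N$ w.h.p.*

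The case $D=0$ is the stable-algorithm barrier of [1, Theorem 3] for Ising spins.

*Proof.* Suppose $\mathcal A$ exceeds this energy with probability at least $s>0$ along a subsequence. Choose $\delta<\min(s^2/4,(\nu_2-\nu_1)^2)$ and a corresponding $\rho$. Let $J_0,J_1,\dots,J_K$ be the stationary Markov chain obtained by iterating $J\mapsto J^\rho$. Here $K$ is a constant power of two, chosen below. Write $x_i=\mathcal A(J_i)$.

Call a step *good* if $\mathcal A$ succeeds at both ends and $\|x_i-x_{i+1}\|_2^2\le\delta N$. The two ends are conditionally independent and identically distributed given $W$ and $\tau$. So a step is good with probability at least $s^2-2\delta\ge s^2/2$ for large $N$.

We now use the positivity idea of Huang and Sellke [4]. The transition operator restricted to good steps, $\mathcal T$, is self-adjoint on $L^2(\mathbb G)$. Hence $\langle1,\mathcal T^{2j}1\rangle=\|\mathcal T^j1\|_2^2\ge\langle1,\mathcal T^j1\rangle^2$. All $K$ steps are therefore good with probability at least $(s^2/2)^K$.

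Next we compare with a chain that ignores $\tau$. Given the past and $W_i=\sqrt\rho\,J_i+\sqrt{1-\rho}\,Z_i$, the law of $J_{i+1}$ is the product measure $\mathcal N(\sqrt\rho\,W_i,(1-\rho)I)$ conditioned on an algebraic event of degree at most $(q-1)D$. By Theorem 2, we can couple $J_{i+1}$ with an unconditioned sample $J'_{i+1}$ that differs from it in at most $(q-1)D$ entries. The coupling of the digits solves a finite linear system, so it can be chosen measurably.

Both tensors have marginal law $\mathbb G$, so their entries are $O(\sqrt{\log N})$ w.h.p. By (1), $\|J_{i+1}-J'_{i+1}\|=o(1)$ w.h.p. Moreover,
$$J'_{i+1}=\rho J_i+\sqrt{1-\rho^2}\,G_i,$$
where $J_0,G_0,G_1,\dots$ are independent with law $\mathbb G$. Put $\hat J_0=J_0$ and $\hat J_{i+1}=\rho\hat J_i+\sqrt{1-\rho^2}\,G_i$. Then $\|J_i-\hat J_i\|=o(1)$ for all $i\le K$ w.h.p.

Each pair $(\hat J_0,\hat J_i)$ has the law of $(J(0),J(1-\rho^{2i}))$. Also $\hat J_K=\rho^K\hat J_0+\sqrt{1-\rho^{2K}}\,J^*$ with $J^*$ an independent copy of $\hat J_0$. Choose $K$ so large that $\|\hat J_K-J^*\|\le\varepsilon/2$ w.h.p.

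By (2) and the ensemble OGP, the following then holds w.h.p. If all steps are good, the overlaps $r_i=|\langle x_0,x_i\rangle|/N$ avoid $(\nu_1,\nu_2)$, and $r_K\le\nu_1$. But $r_0=1$, and a good step changes $r_i$ by at most $\sqrt\delta<\nu_2-\nu_1$. So the probability that all steps are good tends to zero, contradicting the lower bound $(s^2/2)^K$. ∎

## 6. How deep must a Boolean circuit be?

In this section the couplings are uniform $\pm1$ bits, given as inputs to a circuit with $N$ outputs. Gamarnik, Jagannath and Wein [21] used the OGP to show that polynomial-size AND/OR circuits need depth at least $\log N/(2\log\log N)$ to come close to the ground state. The review [1] asks whether a bound of this order holds down to the energy of AMP.

We show that it holds for every positive energy, with a constant that grows with $p$. It also holds in the presence of $\mathrm{MOD}_q$ gates, which destroy stability already at depth one. Gates have unbounded fan-in, and negations are free.

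**Theorem 4.** *Fix $p\ge2$, a prime $q$ and $\varepsilon>0$. There is $c>0$ such that, for large $N$, the following holds. If a circuit of AND, OR and $\mathrm{MOD}_q$ gates, with depth $\Delta\ge2$ and size $S\ge N$, achieves $H_J(x)\ge\varepsilon N$ with probability at least $\varepsilon$, then*
$$S\ge\exp\big(cN^{(p-1)/(2\Delta-2)}\big).$$
*Conversely, there are $C,\varepsilon_p>0$ such that, whenever $N^{(p-1)/(2\Delta-2)}\ge C\log N$, some AND/OR circuit of depth $\Delta$ and size at most $\exp(CN^{(p-1)/(2\Delta-2)})$ achieves $H_J(x)\ge\varepsilon_pN$ w.h.p.*

In particular, for polynomial size, the least depth at which a small positive energy density can be reached is
$$\Big(\frac{p-1}2+o(1)\Big)\frac{\log N}{\log\log N}.$$

*Proof.* Suppose first that each output bit is a $\{0,1\}$-valued polynomial of degree at most $d$ over $\mathbb F_q$. Each event $\{x=z\}$ is then the nonzero set of a polynomial of degree at most $Nd$. Apply Theorem 2 to each of these events. We obtain a uniform $J'$, independent of $x$, that differs from $J$ in at most $Nd$ entries. Hoeffding's inequality for $H_{J'}(x)$ gives
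$$\mathbb P\big(H_J(x)\ge(2dN^{-(p-1)/2}+t)N\big)\le e^{-t^2N/2}.\tag{11}$$

For a circuit we use the Razborov–Smolensky approximation [22]. A $\mathrm{MOD}_q$ gate is a polynomial of degree $q-1$. An AND or OR gate can be replaced by a random $\{0,1\}$-valued polynomial of degree $(q-1)\ell$ that errs on each input with probability at most $2^{-\ell}$.

Let $\theta=\varepsilon^2/(64p)$. Use $\ell=\lceil2\log_2S\rceil$ below the top layer, and $\ell'=\lceil\log_2(2/(\theta\varepsilon))\rceil$ in the top layer. The resulting polynomials have degree
$$d\le(q-1)\ell'\,\big((q-1)\ell\big)^{\Delta-1}.$$
By Markov's inequality, more than $\theta N$ outputs are wrong with probability at most $\varepsilon/2+1/S$.

If $z,z'\in B_N$ differ in at most $\theta N$ places, then $H_J(z)-H_J(z')$ has variance at most $4p\theta N$. By Hoeffding's inequality, it exceeds $\varepsilon N/2$ with probability at most $e^{-2N}$. So w.h.p. this happens for none of the at most $4^N$ such pairs.

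Some fixed choice of polynomials therefore reaches energy $\varepsilon N/2$ with probability at least $\varepsilon/2-o(1)$. By (11), this forces $d\ge\varepsilon N^{(p-1)/2}/8$. Taking $(\Delta-1)$-th roots gives the lower bound.

For the converse we use a theorem of Rossman and Srinivasan [23], which builds on work of Amano. If $M^{1/(2\Delta-2)}\ge11\log M$, there is an AND/OR circuit $f$ of depth $\Delta$ and size $\exp(O(M^{1/(2\Delta-2)}))$ that agrees with the majority of $M$ bits on 99% of inputs.

Set the last $\lfloor N/2\rfloor$ spins to $+1$. For each other spin $i$, let $x_i$ be $f$ applied to the $M=\lfloor N/2\rfloor^{p-1}$ couplings $J_{i,i_2,\dots,i_p}$ with $i_2,\dots,i_p$ among the fixed spins. Let $\Sigma_i$ be the sum of these couplings. By Cauchy–Schwarz, for large $M$,
$$\mathbb E\,x_i\Sigma_i\ge\mathbb E|\Sigma_i|-2\sqrt{M/100}\ge\sqrt M/2 .$$
The terms $x_i\Sigma_i$ are independent, so they contribute $\Omega(N)$ to the energy w.h.p. All other couplings are independent of $x$, and their contribution has mean zero and variance at most $N$. ∎

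At these depths, then, the obstacle is not the geometry of near ground states. The circuits fail because they cannot approximate the sign of a local field.

## 7. Conclusion

Finite-field computation is the standard example of reasoning that escapes the overlap gap method. For the Ising $p$-spin model, we have shown that linear algebra leaves the threshold $\mathsf{ALG}$ in place until the algorithm has made enough queries to read a constant fraction of its input. Polynomials of higher degree do the same within a smaller budget.

Several questions remain. We do not know whether the budget in Theorem 1(b) is optimal, or whether $\eta_{\rm OGP}$ can be replaced by $\mathsf{ALG}$ in Theorem 3. Our proofs use one field at a time and bounded spins. They do not cover mixtures of different characteristics or the spherical model. Nor do they cover lattice reduction, the other algebraic shortcut discussed in [1], which relies on exact real arithmetic.
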